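\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Fp{\mathbb{F}_p}
\def\t{\mathfrak{t}}
\def\k{\mathfrak{k}}
\def\p{\mathfrak{p}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\bF{\mathbf{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}

\title[Integral cohomology of symplectic reductions]{Integral cohomology and
minimal relations for symplectic reductions of coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldin and Mare used Schubert classes to present the rational cohomology of
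the reduction of a generic coadjoint orbit by a maximal torus at a regular
value. We treat all orbits and all values, and show that the presentation
holds over $\Z$ if and only if the stabilizers on the level set have cyclic
component groups. We then find a minimal set of relations and the terms of the
minimal free resolution, using descent sets in the Weyl group. The ordinary
cohomology of the level set is always torsion free, and we give its Betti
numbers. The same criterion decides integral Kirwan surjectivity for every
compact Hamiltonian torus manifold whose fixed set has torsion-free cohomology.
\end{abstract}
\maketitle

\section{Introduction}

Fix a compact connected semisimple Lie group $K$ of rank $l$ and a maximal
torus $T$. We write $\Lambda$ for the character lattice of $T$,
$\Delta\subset\Lambda$ for the roots and $W$ for the Weyl group. An invariant
inner product identifies the Lie algebras $\t\subset\k$ with their duals. Let
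$C$ be the open fundamental chamber, $\lambda_1,\dots,\lambda_l$ the
fundamental weights and $s_1,\dots,s_l$ the simple reflections. For
$\lambda\in\overline C$, the torus acts on the coadjoint orbit $\cO_\lambda$
with moment map the orthogonal projection $\Phi:\cO_\lambda\to\t$. Given
$\mu\in\Phi(\cO_\lambda)$, put
$$L=\Phi^{-1}(\mu),\qquad \cO_\lambda/\!/T(\mu)=L/T.$$
The normalizer of $T$ permutes the level sets, so we assume
$\mu\in\overline C$.

Unless other coefficients are shown, cohomology is taken with coefficients in
a subring $R$ of $\Q$, for instance $\Z$. We put $S=H_T^*(pt)$ and let $S^+$
be its ideal of elements of positive degree. The ring we study is $H_T^*(L)$.
At a regular value it is the cohomology of the orbifold
$\cO_\lambda/\!/T(\mu)$, which agrees with that of the underlying space when
the orders of the stabilizers are invertible in $R$. At a singular value it is
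the cohomology of the quotient stack.

Goldin and Mare \cite{GM} presented this ring when $\lambda\in C$, $\mu$ is
regular and $R=\Q$. Earlier, Goldin \cite{Go} had treated the generic orbits
and the Grassmannians of $SU(n)$. Our purpose is to find exactly when the
presentation holds without these three assumptions, to remove its redundant
relations, and to count the higher syzygies.

We first recall what is known for a compact connected Hamiltonian $T$-manifold
$M$, with moment map $\Phi$ and level set $L=\Phi^{-1}(\mu)$. The
{\em Kirwan map} is the restriction $\kappa:H_T^*(M)\to H_T^*(L)$. For
$\xi\in\t$ set $f_\xi=\langle\xi,\Phi-\mu\rangle$, and let
$I_\xi\subset H_T^*(M)$ be the ideal of classes which vanish on all components
$F$ of $M^T$ with $f_\xi(F)\ge0$. Put
$$I=\sum_{\xi\in\t}I_\xi.$$

\begin{theorem}[Kirwan \cite{Ki}, Tolman--Weitsman \cite{TW}]\label{th:KTW}
If $R=\Q$, then $\kappa$ is surjective. If moreover $\mu$ is a regular value,
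then $\ker\kappa=I$.
\end{theorem}

Tolman and Weitsman also proved integral versions for quasi-free actions, and
for circle actions under a hypothesis which holds when $H^*(M^T;\Z)$ is
torsion free. The strongest general result on integral surjectivity that we
know is the following. It holds for nonabelian groups as well.

\begin{theorem}[Pomerleano--Teleman \cite{PT}]\label{th:PT}
If the stabilizers of the points of $L$ are finite, with orders invertible in
$R$, then $\kappa$ is surjective.
\end{theorem}

An example in \cite{PT}, with stabilizer $(\Z/2)^2$, shows that some
hypothesis is needed.

We return to $\cO_\lambda$, viewed as a flag variety of $K^\C$ with fixed set
$W\lambda$. Let $B$ be the Borel subgroup determined by $C$, which fixes
$\lambda$, and let $B_-$ be its opposite. For $u\in W\lambda$, let $\ell(u)$
be the number of positive roots $\alpha$ with $\langle\alpha,u\rangle<0$. This
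is the dimension of the Schubert variety $X_u=\overline{Bu}$. The
{\em Schubert class} $x_u\in H_T^{2\ell(u)}(\cO_\lambda)$ is the class of
$\overline{B_-u}$, and for $\tau\in W$ we write $\tau x_u$ for the class of
$\tau\overline{B_-u}$. Define
$$U(\tau,u)=\{j:\langle\lambda_j,u\rangle<\langle\tau\lambda_j,\mu\rangle\},
\qquad D(\tau)=\{j:\tau s_j<\tau\}.$$
The relations of \cite{GM} are, up to labelling, the classes $\tau x_u$ with
$U(\tau,u)\neq\emptyset$.\footnote{The inequality in \cite{GM} is weak. At
singular values it has to be strict, as the case $\mu=\lambda$ shows.} Our
answer depends only on the pairs for which $U(\tau,u)$ equals the descent set
$D(\tau)$:
$$\cP_i=\{(\tau,u)\in W\times W\lambda:\ U(\tau,u)=D(\tau),\ |D(\tau)|=i\}.$$

Finally, consider a set of roots $\Psi$ with $\Psi=\Delta\cap\Z\Psi$, and its
Weyl group $W_\Psi$. We call $\Psi$ {\em admissible} if, for some
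$v\in W\lambda$, the polytope $\conv(W_\Psi v)$ has dimension $\rk\Psi$ and
contains $\mu$ in its relative interior. We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $\lambda\in\overline C$ and $\mu\in\Phi(\cO_\lambda)\cap\overline C$ be
arbitrary.

{\rm(a)} The ideal $I\subset H_T^*(\cO_\lambda)$ is generated by the classes
$\tau x_u$ with $U(\tau,u)\ne\emptyset$. The subfamily
\begin{equation}\label{eq:gens}
\{x_u: U(1,u)\neq\emptyset\}\ \cup\ \{\tau x_u:(\tau,u)\in\cP_1\}
\end{equation}
generates $I$ as an $S$-module, and no family with fewer elements does.

{\rm(b)} The Kirwan map is surjective if and only if the torsion subgroup of
$(\Lambda/\Z\Psi)\otimes R$ is cyclic for every admissible $\Psi$. In that
case it induces a ring isomorphism
$$H_T^*(\cO_\lambda)/I\cong H_T^*(L).$$

{\rm(c)} Under the condition in {\rm(b)}, there is a graded free resolution
$$0\to\bF_l\to\dots\to\bF_0\to H_T^*(L)\to0$$
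over $S$ in which $\bF_i$ has one generator of degree $2\ell(u)$ for each
$(\tau,u)\in\cP_i$. It is minimal: $\bF_i$ maps into $S^+\bF_{i-1}$ for
$i\geq 1$.

{\rm(d)} Without any condition, $H^*(L;\Z)$ is torsion free, with Poincar\'e
polynomial
$$\sum_{i=0}^l\ \sum_{(\tau,u)\in\cP_i}t^{2\ell(u)-i}.$$
\end{theorem}

Part (b) comes from a sharp integral form of Theorem~\ref{th:KTW}.

\begin{theorem}\label{th:general}
Let $T$ be a compact torus and $M$ a compact connected Hamiltonian
$T$-manifold with $H^*(M^T)$ torsion free. For any value $\mu$, the Kirwan map
is surjective if and only if $\pi_0(T_x)\otimes R$ is cyclic for the
stabilizer $T_x$ of every $x\in L$. In that case $\ker\kappa=I$.
\end{theorem}

\begin{corollary}\label{cor:types}
Let $K$ be simple and of adjoint type. The presentation in
Theorem~\ref{th:main}{\rm(b)} holds over $\Z$ for all $\lambda$ and $\mu$ if
and only if $K$ has type
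$$A_n,\quad B_2=C_2,\quad B_3,\quad D_4,\quad D_5,\quad E_6\quad\text{or}\quad G_2.$$
In the other types it fails for every $\lambda\in C$ and all $\mu$ near $0$.
Over $\Z[1/2]$ it holds for all $\lambda$ and $\mu$ if and only if the type is
not $E_8$.
\end{corollary}

\noindent{\bf Remarks.}

\noindent 1. For $R=\Q$ the condition in (b) is empty. So (a) and (b) contain
the theorem of \cite{GM}, and (c) gives the Poincar\'e series of
$H_T^*(L;\Q)$ as
$$(1-t^2)^{-l}\sum_{i=0}^l(-1)^i\sum_{(\tau,u)\in\cP_i}t^{2\ell(u)}.$$
For example, take type $A_2$, $\lambda=(a,b,c)$ with $a>b>0>c$, and $\mu=0$.
There are $24$ pairs with $U(\tau,u)\neq\emptyset$, while (\ref{eq:gens}) has
$8$ elements. The Poincar\'e polynomials of $L/T$ and $L$ are $1+t^2$ and
$(1+t)^2(1+t^2)$.

\noindent 2. In types $G_2$ and $E_6$, with $\lambda\in C$ and $\mu$ regular
and near $0$, Theorem~\ref{th:PT} requires $6$ to be inverted, whereas
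Corollary~\ref{cor:types} gives both surjectivity and the kernel over $\Z$. On
the other hand, Theorem~\ref{th:PT} allows torsion in $H^*(M^T)$ and
Theorem~\ref{th:general} does not.

\noindent 3. For toric orbifolds, Luo, Matsumura and Moore \cite{LMM}
characterized integral surjectivity by the vanishing of a $\Tor$ module. A
cyclicity condition on all the stabilizers of a $T$-space occurs in the work
of Franz and Puppe \cite{FP} on the Atiyah--Bredon sequence. The dimension
count in Proposition~\ref{prop:vanish} is in the spirit of theirs.

\noindent 4. The complex of Section~4 is modelled on the Brianchon--Gram
formula and on Orlik's fundamental complex for period domains \cite{Or,DOR}.
For $\mu=0$, part (d) is Orlik's formula with the Coxeter complex in place of
the Tits building. Period domains ``over $\mathbb F_1$'' are discussed in
\cite{DOR}, and we claim no novelty for the Betti numbers in that special
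case.

\section{A spectral sequence for $\kappa$}

In this section and the next, $M$ is as in Theorem~\ref{th:general},
$l=\dim T$, and $\mu\in\t^*$ need not lie in $\Phi(M)$. For a closed subgroup
$A\subset T$, each component of $M^A$ satisfies the same hypotheses as $M$. We
use sheaf cohomology, for which see \cite{KS}. In any bounded range of degrees
$ET$ can be replaced by a product of spheres, so proper base change applies to
Borel constructions. Put
$$H=H_T^*(M),\qquad M_\xi=\{x\in M: f_\xi(x)\geq0\}.$$
The first lemma is the usual Atiyah--Bott argument; compare \cite{TW}.

\begin{lemma}\label{lem:morse}
The $S$-module $H_T^*(M_\xi)$ is free of finite rank, and restriction induces
an isomorphism $H/I_\xi\cong H_T^*(M_\xi)$.
\end{lemma}

\begin{proof}
The function $f_\xi$ is Morse--Bott. Assume first that, for every critical
component $Z$, the module $H_T^*(Z)$ is free of finite rank and injects into
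$H_T^*(Z^T)$. On a component $F$ of $Z^T$, the Euler class of the positive
normal bundle of $Z$ is a nonzero element of $S$ plus a nilpotent element of
the free module $H^*(F)\otimes S$. So it is not a zero divisor in $H_T^*(Z)$.
The long exact sequences obtained by passing the critical levels from the top
down therefore break into short ones. By induction, for every regular value
$c$, the module $H_T^*(\{f_\xi\ge c\})$ is free of finite rank, is a quotient
of $H$, and injects into the cohomology of the fixed set of $\{f_\xi\ge c\}$.
By continuity of sheaf cohomology the same holds for every $c$. This proves
the lemma under our assumption.

The assumption holds for generic $\xi$, whose critical set is $M^T$. Hence $H$
is free of finite rank and injects into $H_T^*(M^T)$. Applying this conclusion
to $Z$ in place of $M$ gives the assumption for all $\xi$.
\end{proof}

We consider all the $M_\xi$ at once, by setting
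$$Y=\{(\xi,x)\in\t\times M: f_\xi(x)\geq0\}.$$
For a closed subgroup $A\subset T$ and a ring $k$, let $\cF(A,k)$ be the
derived direct image of the constant sheaf $k$ under $ET\times_AY\to\t$. Its
stalk at $\xi$ has cohomology $H_A^*(M_\xi;k)$. Let $E(M;A,k)$ be the spectral
sequence for its compactly supported hypercohomology. Thus $E_2^{a,b}$ is
$H_c^a$ of the $b$-th cohomology sheaf, and only the columns $0\le a\le l$
occur. The differentials are linear over $H^*(BA;k)$.

Let $\cG$ be the total cohomology sheaf of $\cF(T,R)$. By
Lemma~\ref{lem:morse}, it is the quotient of the constant sheaf $H$ with
stalks $H/I_\xi$. For an $S$-module $P$ define
$$\cH_i(M;P)=H_c^{l-i}(\t;\cG\otimes_SP).$$
In particular, $\cH_i(M;S)$ is column $l-i$ of $E_2(M;T,R)$.

The signs of the linear functions $\xi\mapsto f_\xi(F)$ divide $\t$ into
finitely many relatively open convex cones, on each of which $\cG$ is
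constant. The cellular cochains of this decomposition form a finite complex
$\bD_\bullet$ of free $S$-modules of finite rank such that
\begin{equation}\label{eq:cell}
\cH_i(M;P)=H_i(\bD_\bullet\otimes_SP)\quad\text{for all }P.
\end{equation}

\begin{lemma}\label{lem:change}
Let $\epsilon_1,\dots,\epsilon_l$ be a basis of $\Lambda$, and $T_j$ the
common kernel of $\epsilon_1,\dots,\epsilon_j$. Let $p$ be a prime not
invertible in $R$, and let $k$ be $R$ or $\Fp$. Then $\cF(T_j,k)$ has
cohomology sheaf $\cG\otimes_SH^*(BT_j;k)$. The Bockstein and Gysin triangles
\begin{gather*}
\cF(T,R)\xrightarrow{\ p\ }\cF(T,R)\to\cF(T,\Fp),\\
\cF(T_{j-1},k)[-2]\xrightarrow{\ \epsilon_j\ }\cF(T_{j-1},k)\to\cF(T_j,k)
\end{gather*}
induce short exact sequences of cohomology sheaves. The resulting connecting
maps between $E_2$ terms take permanent cycles to permanent cycles.
\end{lemma}

\begin{proof}
The stalks of $\cG$ are free. So, inductively, the first map of each triangle
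is injective on cohomology sheaves and has the stated cokernel. Represent the
triangle by a short exact sequence of complexes of sheaves. Its connecting
maps on cohomology sheaves vanish, so the sequence stays exact after the
canonical truncation $\cF\mapsto\cF_{\le b}$. The truncated sequence maps onto
the short exact sequence of $b$-th cohomology sheaves. A class in $E_2^{a,b}$
is a permanent cycle exactly when it lifts to $H_c^{a+b}(\t;\cF_{\le b})$. The
last assertion now follows from the naturality of connecting maps.
\end{proof}

The link with the Kirwan map is as follows.

\begin{proposition}\label{prop:ss}
The spectral sequence $E(M;A,k)$ converges to $H_A^{a+b-l}(L;k)$. Moreover
$\cH_0(M;S)=H/I$, and the edge map $H/I\to H_T^*(L)$ is induced by $\kappa$.
Thus $\kappa$ is surjective if and only if $E_\infty(M;T,R)$ is concentrated
in column $l$.
\end{proposition}

\begin{proof}
The fibres of $Y\to M$ over $M\setminus L$ are closed half-spaces, whose
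compactly supported cohomology vanishes. So restriction from $Y$ to
$\t\times L$ is an isomorphism in compactly supported equivariant cohomology.
This gives the abutment.

Each $\xi$ lies in an open ball $O_\xi$ such that $I_\xi\subset I_{\xi'}$ for
all $\xi'\in O_\xi$. Hence there is an exact sequence of sheaves
$$\bigoplus_\xi(I_\xi)_{O_\xi}\to H\to\cG\to0,$$
where the subscript denotes a constant sheaf extended by zero. The functor
$H_c^l(\t;-)$ is right exact and commutes with direct sums, so
$H_c^l(\t;\cG)=H/I$. Comparison along $\t\times L\subset Y\subset\t\times M$
identifies the edge map.
\end{proof}

\section{Stabilizers and the surjectivity of $\kappa$}

For $x\in M$ let $\t_x$ be the Lie algebra of $T_x$, and let
$\Lambda_x\subset\Lambda$ be the group of characters trivial on $T_x$. Then
$\rk\Lambda_x=l-\dim T_x$, and the torsion subgroup of $\Lambda/\Lambda_x$ is
dual to $\pi_0(T_x)$. Put $r_p(x)=\dim_{\Fp}(\pi_0(T_x)\otimes\Fp)$ and
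\begin{equation}\label{eq:r}
r=\max\big(\{1\}\cup\{r_p(x): x\in L,\ p\text{ a prime not invertible in }R\}\big).
\end{equation}
The condition in Theorem~\ref{th:general} says that $r=1$.

\begin{lemma}\label{lem:face}
Let $x\in L$ have a stabilizer which is minimal among those of the points of
$L$, and let $M'$ be the component of $M^{T_x}$ through $x$. There is
$\zeta\in\t_x$ such that $f_\zeta\le0$ on $M$ and $f_\zeta^{-1}(0)=M'$.
\end{lemma}

\begin{proof}
By the local normal form \cite{GS}, a neighbourhood of $Tx$ is modelled on
$T\times_{T_x}(\t_x^\perp\times\C^n)$, with
$$\Phi[g,\eta,z]=\mu+\eta+\tfrac12\textstyle\sum_j|z_j|^2\beta_j.$$
Here $T_x$ acts on $\C^n$ by characters $\chi_j$ with differentials $\beta_j$.
A nontrivial relation with nonnegative coefficients among the $\beta_j$ with
$\chi_j\ne1$ would give a point of $L$ with a smaller stabilizer. So some
$\zeta\in\t_x$ has $\beta_j(\zeta)<0$ whenever $\chi_j\neq1$. Near $x$ the
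function $f_\zeta$ is then nonpositive and vanishes exactly on $M'$. Hence
$M'$ is a critical component of $f_\zeta$ and a local maximum. A component of
the moment map has only one such critical component, its global maximum
\cite{At}.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $P$ be an $S$-module. If $L=\emptyset$, then $\cH_i(M;P)=0$ for all $i$.
Otherwise, for $x$ and $M'$ as in Lemma~\ref{lem:face}, the restriction
$\cH_i(M;P)\to\cH_i(M';P)$ is an isomorphism, and both sides vanish for
$i>\rk\Lambda_x$.
\end{lemma}

\begin{proof}
If $L=\emptyset$, the convexity of $\Phi(M)$ gives $\zeta$ with $f_\zeta<0$,
and we put $M'=\emptyset$. Otherwise take $\zeta$ from Lemma~\ref{lem:face}.
In both cases $M'=M_\zeta$, so $H\to H_T^*(M')$ is onto. Hence $\cG$ maps onto
the corresponding sheaf $\cG'$ of $M'$. If $\zeta=0$ the two sheaves are
equal.

Suppose $\zeta\neq0$, and restrict to a line $\xi+s\zeta$. For a fixed
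component $F\subset M'$, the condition $f_{\xi+s\zeta}(F)\geq0$ is independent
of $s$. For any other $F$ it defines a closed half-line $(-\infty,s_F]$. So as
$s$ increases, $I_{\xi+s\zeta}$ runs through a chain
$J_0\subset\dots\subset J_m$, and on the line $\cG'$ is the constant sheaf
$H/J_m$. The images of the $J_e$ filter the kernel of $\cG\to\cG'$. The
quotients are constant sheaves $J_e/J_{e-1}$ on closed half-lines. All the
$H/J_e$ are free, so this description survives tensoring with $P$. Therefore
the kernel of $\cG\otimes P\to\cG'\otimes P$ has no compactly supported
cohomology on any of these lines. By base change for $\t\to\t/\R\zeta$, it has
none on $\t$.

Finally, $f_\eta=0$ on $M'$ for all $\eta\in\t_x$, so $\cG'$ is pulled back
from $\t/\t_x$. Hence $H_c^a(\t;\cG'\otimes P)=0$ for $a<\dim\t_x$.
\end{proof}

Let $\p\subset S$ be a prime ideal with residue field $k(\p)$. Regard
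$\Lambda$ as a subgroup of $S$, and let $A\subset T$ be the common kernel of
$\Lambda\cap\p$. Then $x\in M^A$ if and only if $\Lambda_x\subset\p$. So for
$x\notin M^A$ some element of $\Lambda\setminus\p$ restricts to zero in
$H^*(BT_x)$. By the localization theorem \cite[Chapter 3]{AP}, the restriction
$H_T^*(M_\xi)\to H_T^*(M_\xi^A)$ becomes an isomorphism at $\p$. Thus
\begin{equation}\label{eq:loc}
\cH_i(M;k(\p))\cong\bigoplus_N\cH_i(N;k(\p)),
\end{equation}
where $N$ runs over the components of $M^A$.

\begin{proposition}\label{prop:vanish}
We have $\cH_i(M;S)=0$ for $i\geq r$.
\end{proposition}

\begin{proof}
Let $s$ be the largest index with $\cH_s(M;S)\ne0$, if there is one. Let $\p$
be an associated prime of this module, of height $h$. The ring $S_\p$ is
regular local of dimension $h$. The corner term of the universal coefficient
spectral sequence for (\ref{eq:cell}) gives
$$\cH_{s+h}(M;k(\p))=\Tor_h^{S_\p}\big(\cH_s(M;S)_\p,\,k(\p)\big).$$
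By the Koszul resolution of $k(\p)$, the right side is the socle of
$\cH_s(M;S)_\p$, which is nonzero. By (\ref{eq:loc}) and
Lemma~\ref{lem:bound} there is therefore $x\in L$ with
$$\Lambda_x\subset\p\qquad\text{and}\qquad s+h\le\rk\Lambda_x.$$
If $\p\cap R=0$, then $h\ge\rk\Lambda_x$, so $s=0$. Otherwise $\p$ contains a
prime number $p$. The image of $\Lambda_x$ in $\Lambda/p\Lambda$ has dimension
$\rk\Lambda_x-r_p(x)$. Hence $h\geq1+\rk\Lambda_x-r_p(x)$, and
$s\le r_p(x)-1$.
\end{proof}

This bound is attained, and by a class which survives to $E_\infty$.

\begin{proposition}\label{prop:survive}
If $r\geq2$, then column $l-r+1$ of $E_\infty(M;T,R)$ is nonzero.
\end{proposition}

\begin{proof}
Choose $x$ and $p$ which attain the maximum in (\ref{eq:r}). Let
$A=\{g\in T_x:g^p=1\}$, a group of rank $\dim T_x+r$, and let $N$ be the
component of $M^A$ through $x$. A point $y\in N\cap L$ with $T_y\subset T_x$
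gives the same group $A$, so $r_p(y)\geq r$. We may thus assume that $T_x$ is
minimal among the stabilizers on $N\cap L$. Let $N'$ be the component of
$N^{T_x}$ through $x$.

Put $d=\rk\Lambda_x$ and $m=d-r$. By the Smith normal form, $\Lambda$ has a
basis $\epsilon_1,\dots,\epsilon_l$ such that $\epsilon_1,\dots,\epsilon_m$
span the image of $\Lambda_x$ in $\Lambda/p\Lambda$. Put
$\p=(p,\epsilon_1,\dots,\epsilon_m)$. In the notation of
Lemma~\ref{lem:change},
$$A=\{g\in T_m:g^p=1\},\qquad H^*(BT_m;\Fp)=S/\p,$$
and $A$ is the common kernel of $\Lambda\cap\p$. Call a class in column $l-d$
of an $E_2$ term {\em good} if it is a permanent cycle and is not torsion over
$S/\p$.

\smallskip
{\em Step 1: $E(N';A,\Fp)$ has a good class.} The map
$\Phi-\mu:N'\to\t_x^\perp$ is a submersion at $x$. Choose a neighbourhood
$O\subset N'$ of $x$ which is a product of two open balls, such that
$\Phi-\mu$ is the projection to a ball centred at $0$. For $\xi\in\t_x$ we
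have $O\cap N'_\xi=O$. For all other $\xi$, the set $O\cap N'_\xi$ is
homeomorphic to a closed half-space.

The group $A$ acts trivially on $N'$. Consider the compactly supported
$A$-equivariant Leray spectral sequence, over $\t$, of the set
$\{(\xi,y)\in\t\times O:f_\xi(y)\geq0\}$. By what we have just seen, its $E_2$
term is
$$H_c^{l-d}(\t_x)\otimes H_c^{\dim N'}(O)\otimes H^*(BA),$$
with coefficients in $\Fp$. It lies in column $l-d$, so it consists of
permanent cycles. Extension by zero maps this spectral sequence to
$E(N';A,\Fp)$. The map is injective on $E_2$, because its composite with
restriction to $\t_x\times N'$ is induced by the isomorphism
$H_c^{\dim N'}(O)\to H^{\dim N'}(N')$. Since $H^*(BA;\Fp)$ is free over
$S/\p$, we obtain a good class.

\smallskip
{\em Step 2: $E(M;T_m,\Fp)$ has a good class.} The mod $p$ cohomology of $BA$
maps onto that of the fibre of $BA\to BT_m$. By the Leray--Hirsch theorem,
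$\cF(A,\Fp)$ is a finite direct sum of shifts of $\cF(T_m,\Fp)$, compatibly
with the action of $S/\p$. So $E(N';T_m,\Fp)$ has a good class. By
Lemma~\ref{lem:bound} with $P=S/\p$, this spectral sequence is isomorphic to
$E(N;T_m,\Fp)$. By (\ref{eq:loc}), the latter becomes a direct summand of
$E(M;T_m,\Fp)$ once both are tensored with the fraction field $k(\p)$ of
$S/\p$. This operation is exact, and there are only finitely many
differentials. Clearing denominators gives a good class in $\cH_d(M;S/\p)$.

\smallskip
{\em Step 3: return to $T$ and $R$.} Put $S_0=S$ and
$S_{j+1}=S/(p,\epsilon_1,\dots,\epsilon_j)$ for $0\le j\le m$.
Lemma~\ref{lem:change} gives exact sequences
$$\cH_i(M;S_j)\to\cH_i(M;S_{j+1})\xrightarrow{\ \delta\ }\cH_{i-1}(M;S_j).$$
By Proposition~\ref{prop:vanish} and induction, $\cH_i(M;S_j)=0$ for
$i\geq r+j$. So all the connecting maps
$$\cH_{r+m}(M;S_{m+1})\to\cH_{r+m-1}(M;S_m)\to\dots\to\cH_{r-1}(M;S)$$
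are injective. The first term is $\cH_d(M;S/\p)$. By Step 2 and
Lemma~\ref{lem:change}, the last term contains a nonzero permanent cycle. No
differential hits it, because all columns to its left vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
If $r=1$, then $E_2(M;T,R)$ is concentrated in column $l$ by
Proposition~\ref{prop:vanish}. By Proposition~\ref{prop:ss}, $\kappa$ induces
an isomorphism $H/I\cong H_T^*(L)$. If $r\geq2$, then $\kappa$ is not
surjective, by Propositions~\ref{prop:ss} and~\ref{prop:survive}.
\end{proof}

\section{Schubert description of the spectral sequence}

From now on $M=\cO_\lambda$ and $\mu\in\overline C$. We use the following
standard facts; see \cite{Ku}. The $x_u$ form an $S$-basis of $H$, and
$\int_{X_u}x_v=\delta_{uv}$. We have $x_u|_u\neq0$. If $x_u|_v\ne0$ and
$v\neq u$, then $\ell(v)>\ell(u)$ and $u-v$ is a nonnegative combination of
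positive roots. Since $K$ is connected, $\tau x_u$ and $x_u$ have the same
image $\bar x_u$ in $H/S^+H=H^*(\cO_\lambda)$.

The next lemma is proved by the triangularity argument of
\cite[Section 2]{GM}.

\begin{lemma}\label{lem:basis}
For $\xi\in\tau\overline C$, the classes $\tau x_u$ with $f_\xi(\tau u)<0$
form an $S$-basis of $I_\xi$. In particular, $I_{\tau\lambda_j}$ has the basis
$\{\tau x_u: j\in U(\tau,u)\}$.
\end{lemma}

\begin{proof}
If $\tau x_u$ is nonzero at $\tau v$, then $f_\xi(\tau v)\le f_\xi(\tau u)$.
So the stated classes lie in $I_\xi$. Suppose that $I_\xi$ contains a nonzero
combination $\sum a_u\,\tau x_u$ of the remaining ones. Choose $u$ with
$a_u\ne0$ and $\ell(u)$ minimal. The combination is nonzero at $\tau u$,
although $f_\xi(\tau u)\geq0$. This contradicts the definition of $I_\xi$.
\end{proof}

For $J\subset\{1,\dots,l\}$, let $\sigma(\tau,J)$ be the cone spanned by the
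$\tau\lambda_j$ with $j\in J$. These cones are the faces of the Weyl chambers.
Each has a unique expression with $D(\tau)\subset J$, namely the one in which
$\tau$ is shortest. For $\sigma=\sigma(\tau,J)$ put
$$I(\sigma)=\bigcap_{j\in J}I_{\tau\lambda_j},\qquad I(\{0\})=H.$$
By Lemma~\ref{lem:basis}, $I(\sigma)$ has the basis
$\{\tau x_u:J\subset U(\tau,u)\}$. We define a complex of free $S$-modules by
$$\bC_i=\bigoplus_{\dim\sigma=i}I(\sigma).$$
Its differential is the alternating sum of the inclusions
$I(\sigma(\tau,J))\subset I(\sigma(\tau,J\setminus\{j\}))$, with the elements
$j\in J$ taken in increasing order.

\begin{proposition}\label{prop:cox}
For every $S$-module $P$ we have
$\cH_i(\cO_\lambda;P)\cong H_i(\bC_\bullet\otimes_SP)$.
\end{proposition}

\begin{proof}
Let $O_\sigma$ be the open star of $\sigma$. It is the open convex cone on
which all roots that are positive on the relative interior of $\sigma$ remain
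positive. The sheaves
$$\mathcal C_i=\bigoplus_{\dim\sigma=i}I(\sigma)_{O_\sigma}$$
form a complex, with the same differential as above. They have compactly
supported cohomology only in degree $l$, and
$H_c^l(\t;\mathcal C_\bullet)=\bC_\bullet$.

Restrict to the relative interior $\gamma$ of a cone $\sigma(\tau,J)$. There
the basis $\{\tau x_u\}$ splits $\mathcal C_\bullet$ into complexes of
constant sheaves. The summand of $u$ is the augmented chain complex of the
simplex with vertex set $J\cap U(\tau,u)$. It is exact if this set is
nonempty, and it is $S$ in degree $0$ otherwise. So $\mathcal C_\bullet$
resolves a quotient $\overline{\cG}$ of the constant sheaf $H$, and
$H_c^{l-i}(\t;\overline\cG)=H_i(\bC_\bullet)$.

If $\xi\in\gamma$ and $f_\xi(\tau u)<0$, then $J\cap U(\tau,u)\ne\emptyset$.
By Lemma~\ref{lem:basis}, $\overline\cG$ is thus a quotient of $\cG$. On
$\gamma$ the kernel is the direct sum, over the $u$ with
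$J\cap U(\tau,u)\neq\emptyset$, of the constant sheaves $S$ on the sets
$$\{\xi\in\gamma:f_\xi(\tau u)\geq0\}.$$
Each of these sets is the complement in $\gamma$ of a nonempty open convex
subset, so it has no compactly supported cohomology. Since the finitely many
$\gamma$ stratify $\t$, we get $H_c^*(\t;\cG)=H_c^*(\t;\overline\cG)$. All the
stalks involved are free, so the same proof applies after tensoring with $P$.
\end{proof}

The cycles in the next proof are those used for rank-selected Coxeter
complexes; see Bj\"orner \cite{Bj}. This is the step which needs $\mu$ to be
dominant.

\begin{proposition}\label{prop:descent}
The $R$-module $H_i(\bC_\bullet/S^+\bC_\bullet)$ is free, with one generator
of degree $2\ell(u)$ for each $(\tau,u)\in\cP_i$.
\end{proposition}

\begin{proof}
Each $I(\sigma)$ is a direct summand of $H$, and $\tau x_u$ reduces to
$\bar x_u$ for every $\tau$. So $\bC_\bullet/S^+\bC_\bullet$ is a direct sum
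of complexes indexed by $u\in W\lambda$. The summand of $u$ lies in degree
$2\ell(u)$. It has as a basis the cones $\sigma(\tau,J)$ with
$D(\tau)\subset J\subset U(\tau,u)$, and its differential is the simplicial
boundary.

Filter this summand by the length of $\tau$. Removing from $J$ an element of
$D(\tau)$ lowers the filtration, while removing any other element leaves
$\tau$ unchanged. The associated graded complex is therefore the sum over
$\tau$ of the complexes of the Boolean intervals
$\{J:D(\tau)\subset J\subset U(\tau,u)\}$. Such a complex is exact unless
$U(\tau,u)=D(\tau)$, in which case it is $R\cdot\sigma(\tau,D(\tau))$. It
remains to show that each of these generators is the leading term of a cycle.

Let $D=D(\tau)=U(\tau,u)$, let $W_D$ be generated by the $s_j$ with $j\in D$,
and put
$$z=\sum_{w\in W_D}\det(w)\,\sigma(\tau w,D).$$
Since $\tau$ is the longest element of $\tau W_D$, we have $\tau w<\tau$ in
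the Bruhat order for $w\neq1$. So $\tau w\lambda_j-\tau\lambda_j$ is a
nonnegative combination of positive roots. As $\mu\in\overline C$,
$$\langle\tau w\lambda_j,\mu\rangle\geq\langle\tau\lambda_j,\mu\rangle>
\langle\lambda_j,u\rangle\qquad(j\in D).$$
Thus $z$ lies in the summand of $u$, and its leading term is $\sigma(\tau,D)$.
For $j\in D$, the terms of $w$ and $ws_j$ have opposite signs and share their
face of type $D\setminus\{j\}$. Hence $z$ is a cycle.
\end{proof}

The last result of this section shows that the nonequivariant spectral
sequence degenerates.

\begin{proposition}\label{prop:split}
For $M=\cO_\lambda$, the complex $\cF(1,\Z)$ is isomorphic in the derived
category to the direct sum of its shifted cohomology sheaves.
\end{proposition}

\begin{proof}
Let $\xi^+$ be the point of $W\xi$ in $\overline C$. Let $\cF^+$ be the
derived direct image on $\t$ of the constant sheaf $\Z$ on
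$$Y^+=\{(\xi,x)\in\t\times\cO_\lambda:
\langle\xi^+,x\rangle\geq\langle\xi,\mu\rangle\}.$$
We first show that $\cF(1,\Z)\cong\cF^+$.

Fix $\nu\in C$ and put $\Pi=\conv(W\nu)$. The closure $Z$ of a general
$T^\C$-orbit in $\cO_\nu$ contains all the fixed points. By
\cite[Theorem 2]{At}, the moment map induces a homeomorphism $Z/T\to\Pi$. The
nonnegative part of the toric variety $Z$ therefore gives a continuous section
$\Pi\to\cO_\nu$ of the moment map. Since $\Pi$ is contractible, the section
lifts to a continuous map $g:\Pi\to K$. Thus $g(y)\nu$ projects to $y\in\t$.
Put
$$\tilde\t=\{(\xi,y)\in\t\times\Pi:
\langle\xi,y\rangle=\langle\xi^+,\nu\rangle\}.$$
The projection $\pi:\tilde\t\to\t$ is proper. Its fibre over $\xi$ is the face
of $\Pi$ on which $\langle\xi,\cdot\rangle$ is largest. For
$(\xi,y)\in\tilde\t$ we have
$$\langle g(y)^{-1}\xi,\nu\rangle=\langle\xi,y\rangle=\langle\xi^+,\nu\rangle.$$
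As $\nu\in C$, the function $\langle\cdot,\nu\rangle$ on $K\xi$ attains its
maximum only at $\xi^+$. Hence $g(y)\xi^+=\xi$. So
$(\xi,y,x)\mapsto(\xi,y,g(y)x)$ is a homeomorphism from the pullback of $Y^+$
to the pullback of $Y$ over $\tilde\t$. By proper base change,
$\pi^*\cF^+\cong\pi^*\cF(1,\Z)$. The fibres of $\pi$ are contractible, so
taking derived direct images gives $\cF^+\cong\cF(1,\Z)$.

Now let $Q_u=\{\xi\in\t:\langle\xi^+,u\rangle\geq\langle\xi,\mu\rangle\}$, a
closed set. The image $\Phi(X_u)$ lies in the convex hull of the fixed points
$v\in X_u$, again by \cite[Theorem 2]{At}. For each of them, $v-u$ is a
nonnegative combination of positive roots. Hence $Q_u\times X_u\subset Y^+$.
Restriction to these sets, followed by evaluation on the fundamental classes
of the $X_u$, defines a morphism
$$\cF^+\to\bigoplus_{u\in W\lambda}\Z_{Q_u}[-2\ell(u)].$$
For $\xi\in\tau\overline C$, the fibre of $Y^+$ over $\xi$ is
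$\tau^{-1}M_\xi$. By Lemmas~\ref{lem:change} and~\ref{lem:basis} with $R=\Z$,
its cohomology has as a basis the restrictions of the $\bar x_u$ with
$\xi\in Q_u$. Since $\int_{X_u}\bar x_v=\delta_{uv}$, the morphism is an
isomorphism on every stalk.
\end{proof}

\section{Proof of the main result}

It remains to identify the stabilizers which occur on the level set.

\begin{lemma}\label{lem:adm}
The lattices $\Lambda_x$ with $x\in L$ are exactly the lattices $\Z\Psi$ with
$\Psi$ admissible.
\end{lemma}

\begin{proof}
Suppose $\Psi=\Delta\cap\Z\Psi$, and let $A\subset T$ be the common kernel of
$\Psi$. The identity component $K_\Psi$ of the centralizer of $A$ has root
system $\Psi$. Every $K_\Psi$-orbit in its Lie algebra $\k^A$ meets $\t$. So
the components of $\cO_\lambda^A$ are the orbits $N=K_\Psi v$ with
$v\in W\lambda$, and $\Phi(N)=\conv(W_\Psi v)$.

For $x\in L$, the lattice $\Lambda_x$ is generated by the roots along which
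$x\in\k$ has a nonzero component. Thus $\Lambda_x=\Z\Psi$ for
$\Psi=\Delta\cap\Lambda_x$. On the component $N=K_\Psi v$ through $x$, the map
$\Phi:N\to v+\R\Psi$ is a submersion at $x$. So $\Psi$ is admissible.

Conversely, let $\Psi$ be admissible, with $v$ as in the definition. Apply
Lemma~\ref{lem:face} to $N=K_\Psi v$, obtaining $x\in N\cap L$ and $\zeta$.
Since $\mu$ is in the relative interior of $\Phi(N)$, the nonpositive function
$f_\zeta$ vanishes on $N$. So $T_x$ fixes $N$, and hence its linear span,
which is an ideal of $\k^A$. Since $\dim\Phi(N)=\rk\Psi$, the point $v$ has a
nonzero component in every simple factor of $\k^A$. The ideal therefore
contains all these factors. Thus $T_x=A$ and $\Lambda_x=\Z\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (b) follows from Theorem~\ref{th:general} and Lemma~\ref{lem:adm}.

For (c), Propositions~\ref{prop:ss}, \ref{prop:vanish} and~\ref{prop:cox} show
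that $\bC_\bullet$ is a free resolution of $H/I\cong H_T^*(L)$. By
Proposition~\ref{prop:descent}, the complex $\bC_\bullet/S^+\bC_\bullet$ has
free homology over the principal ideal domain $R$. So it is the direct sum of
its homology and of complexes $R\xrightarrow{1}R$. Lift a homogeneous basis
adapted to this decomposition to a basis of $\bC_\bullet$. The matrix entries
equal to $1$ lift to $1$, because they have degree zero. Gaussian elimination
at these entries splits off summands $S\xrightarrow{1}S$. The remaining
complex $\bF_\bullet$ has the stated generators, and its differential is zero
modulo $S^+$.

For (d), take $R=\Z$. By Proposition~\ref{prop:ss}, Lemma~\ref{lem:change} and
Proposition~\ref{prop:split}, the group $H^n(L;\Z)$ is the direct sum over $i$
of the parts of degree $n+i$ of $\cH_i(\cO_\lambda;S/S^+)$. These are given by
Propositions~\ref{prop:cox} and~\ref{prop:descent}.

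We turn to (a). A vector $\xi\in\tau\overline C$ is a nonnegative combination
of the $\tau\lambda_j$, so $f_\xi(\tau u)<0$ implies $U(\tau,u)\neq\emptyset$.
By Lemma~\ref{lem:basis}, the classes $\tau x_u$ with $U(\tau,u)\neq\emptyset$
span $I$ over $S$. We show by induction on the length of $\tau$ that each of
them lies in the span of (\ref{eq:gens}). This is clear if $\tau=1$ or
$(\tau,u)\in\cP_1$. Otherwise there are $i\in U(\tau,u)$ and $j\in D(\tau)$
with $i\neq j$. Then
$$\tau x_u\in I_{\tau\lambda_i}=I_{\tau s_j\lambda_i}.$$
The right side is spanned by the classes $\tau s_jx_v$ with
$i\in U(\tau s_j,v)$, and $\tau s_j$ is shorter than $\tau$. This completes
the induction.

A generating family still generates after tensoring with $\Q$. So it is enough
to prove minimality for $R=\Q$, where (c) applies. The exact sequence
$$0\to\Tor_1^S(H/I,\Q)\to I/S^+I\to H/S^+H\to(H/I)\otimes_S\Q\to0$$
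gives $\dim I/S^+I=|\cP_1|+|W\lambda|-|\cP_0|$. Since $\cP_0$ consists of the
pairs $(1,u)$ with $U(1,u)=\emptyset$, this is the size of the family
(\ref{eq:gens}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
Here $\Lambda=\Z\Delta$. For any $\Psi$, the subsystem $\Delta\cap\R\Psi$ is
conjugate to one generated by simple roots. Adjoining the other simple roots
to $\Psi$ gives a lattice of rank $l$, whose quotient is isomorphic to the
torsion subgroup of $\Lambda/\Z\Psi$. Moreover, every
$\Psi=\Delta\cap\Z\Psi$ of rank $l$ is admissible when $\lambda\in C$ and
$\mu$ is near $0$. So we need only decide whether
$(\Lambda/\Z\Psi)\otimes R$ is cyclic for all closed subsystems of rank $l$.
These are obtained by iterating the procedure of Borel and de Siebenthal
\cite{BdS}.

Type $A_n$ has no proper subsystem of this kind. In the other classical types
the list is
$$\begin{array}{c|l|c}
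\Delta&\multicolumn{1}{c|}{\Psi}&\Lambda/\Z\Psi\\ \hline
B_n&B_m\times D_{n_1}\times\dots\times D_{n_k},\ \ m\geq0,\ n_i\geq2&(\Z/2)^k\\
C_n&C_{n_1}\times\dots\times C_{n_k},\ \ n_i\geq1&(\Z/2)^{k-1}\\
D_n&D_{n_1}\times\dots\times D_{n_k},\ \ n_i\geq2&(\Z/2)^{k-1}
\end{array}$$
where the ranks add up to $n$. All the quotients are cyclic exactly when
$n\le3$, $n\le2$ and $n\le5$, respectively. The proper subsystems in $G_2$ are
$A_1^2$ and $A_2$, and those in $E_6$ are $A_5\times A_1$ and $A_2^3$. Their
lattices have index $2$ or $3$. The system $F_4$ has a parabolic subsystem
$C_3$, and $E_7$ and $E_8$ have a parabolic subsystem $D_6$. So $(\Z/2)^2$
occurs in these three types. This settles the case $R=\Z$.

In $F_4$ and $E_7$, with long roots of length $\sqrt2$, the lattice $\Lambda$
has covolume $1/2$ and $\sqrt2$, respectively. Hadamard's inequality gives
$|\Lambda/\Z\Psi|\le8$ in both cases, so the odd part is cyclic. In $E_8$, the
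subsystem $A_2^4$ gives a group of order $9$ and exponent $3$. This settles
the case $R=\Z[1/2]$.
\end{proof}

\noindent{\bf Remark.} The spectral sequence also gives information when
$\kappa$ is not surjective. For a coadjoint orbit $\cG$ lies in even degrees,
so $d_2=0$. If the number $r$ in (\ref{eq:r}) is at most $3$, the spectral
sequence therefore degenerates by Proposition~\ref{prop:vanish}, and we still
have $\ker\kappa=I$. If $r=2$, the even part of $H_T^*(L)$ is $H/I$, and the
odd part is $H_1(\bC_\bullet)$ with degrees lowered by one. We do not know
whether $\ker\kappa=I$ when $r\geq4$.

\end{document}
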